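\documentclass{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newproof{proof}{Proof}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\iO}{\int_\Omega}

\begin{document}
\begin{frontmatter}

\title{Global existence and exponential stability of the thermodynamic branch for reaction-diffusion systems with non-equilibrium boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study mass action reaction-diffusion systems in an open reactor. The concentrations are prescribed on a part of the boundary, and the prescribed values need not be in chemical equilibrium. The space dimension, the order of the reactions and the positive diffusion coefficients are arbitrary.

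For entropy-dissipating reactions, we first construct global renormalised solutions for all positive boundary data. Our main result concerns complex balanced networks. We find a threshold, independent of the speeds of the reactions and of the domain, such that for boundary data within this distance of an equilibrium the steady state is unique and attracts every renormalised solution of finite initial entropy exponentially. The proof rests on an entropy entropy-dissipation estimate in which the entropy production of the steady state acts as a Hardy weight. For linear stability, we obtain a threshold that depends on the stoichiometry alone.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper deals with a chemical reactor that is kept out of equilibrium through its boundary. The reactor is a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge1$, which touches reservoirs along a set $\Gamma_D\subset\partial\Omega$ of positive surface measure. The concentrations $u=(u_1,\dots,u_N)$ solve
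\begin{equation}\label{sys}
\begin{cases}
\partial_tu_i-d_i\Delta u_i=R_i(u), &x\in\Omega,\ t>0,\\
u_i=g_i(x), &x\in\Gamma_D,\ t>0,\\
\partial_\nu u_i=0, &x\in\partial\Omega\setminus\Gamma_D,\ t>0,\\
u_i(0,x)=u_{0,i}(x)\ge0, &x\in\Omega.
\end{cases}
\end{equation}
Here $d_i>0$, and the data $g_i\in H^1(\Omega)\cap L^\infty(\Omega)$ have a positive lower bound.

By a \emph{network} we mean a finite directed graph whose vertices are complexes $y\in\mathbb N_0^N$ and whose edges are reactions $y\to y'$. Given rate constants $k_{y\to y'}>0$, the law of mass action reads
\begin{equation}\label{ma}
R(u)=\sum_{y\to y'}k_{y\to y'}\,u^y\,(y'-y),\qquad u^y=\prod_iu_i^{y_i}.
\end{equation}
The rate constants are \emph{complex balanced} at $c\in(0,\infty)^N$, see \cite{HJ}, if
\begin{equation}\label{cb}
\sum_{y':\,y\to y'}k_{y\to y'}\,c^y=\sum_{y':\,y'\to y}k_{y'\to y}\,c^{y'}\qquad\text{for every complex }y.
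\end{equation}
This includes all reversible networks in detailed balance. For these, fixing $c$ fixes the equilibrium constants and leaves the speed of each reaction free. We measure the strength of the driving by
\begin{equation}\label{drive}
\eps=\max_i\|\log(g_i/c_i)\|_{L^\infty(\Gamma_D)}.
\end{equation}
For $\eps>0$, a steady state is in general non-constant and carries diffusive and reactive currents.

System \eqref{sys} is a basic model of non-equilibrium thermodynamics. In the picture of Glansdorff, Nicolis and Prigogine \cite{GP,NP}, the equilibrium continues for small $\eps$ into a \emph{thermodynamic branch} of stable steady states. Multistability and oscillations appear only beyond a finite distance from equilibrium. If all parameters are fixed and only small perturbations are admitted, the existence and stability of the branch follow by linearisation. That argument leaves three questions unanswered. Do solutions exist globally for large data? Does the branch attract all of them? Can the critical distance be made arbitrarily small by accelerating some reactions or by enlarging the reactor?

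\medskip
Our first result, Theorem \ref{thm:ex}, answers the first question. For reactions of arbitrary order, Fischer \cite{Fi15} constructed renormalised solutions under flux boundary conditions, and Hopf and Tang \cite{HT} recently treated nonlinear interface conditions. As noted in \cite{Fi17}, other boundary conditions are accessible once they admit an entropy estimate. For Dirichlet data, the entropy relative to $g$ produces the term $R(u)\cdot\log(g/c)$. Out of equilibrium, this term has no sign and grows as fast as $R$. For a single reversible reaction, Pierre, Suzuki and Umakoshi \cite{PSU} used duality to obtain solutions of the Dirichlet problem in a very weak sense. They also proved exponential convergence to a homogeneous equilibrium, which requires boundary data in equilibrium. We obtain an entropy estimate, and renormalised solutions, for all entropy-dissipating reactions and all positive data.

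\medskip
Our main result, Theorem \ref{thm:main}, answers the other two questions. There is an $\eps_0>0$, depending only on the network and on the ratios $c_i/c_j$ and $d_i/d_j$, such that for $\eps\le\eps_0$ \emph{all renormalised solutions converge exponentially to a unique steady state}. Neither the threshold nor the rate of convergence depends on the rate constants. The threshold is also independent of the size, shape and dimension of the reactor.

The proof uses the entropy method. One looks for a functional $E$ whose dissipation $D=-\frac{d}{dt}E$ satisfies an \emph{entropy entropy-dissipation estimate}
\[
D(u)\ge\lambda F(E(u))
\]
for all admissible states $u$, with $F$ increasing and $F'(0)>0$. Such an inequality needs no regularity beyond the finiteness of its terms, so it suits renormalised solutions. For closed reactors, this method was developed in \cite{DF,DFT,Mi,FT}, and in \cite{FLT} for a volume-surface system. In these works the limit state produces no entropy. Lyapunov functionals for boundary-driven drift-diffusion equations were found in \cite{BLMV}. For weakly reversible ordinary differential equations, compact convex absorbing sets have recently been constructed \cite{OA}, but unequal diffusion does not in general preserve convex sets. We know of no earlier global convergence theorem for \eqref{sys} with general networks and non-equilibrium data.

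\medskip
Two points in the proof are new.

i) Our functional is a version of the adjusted relative entropy that Fischer \cite{Fi17} introduced for weak-strong uniqueness, but our cut-off is a function of the entropy density itself. Its derivative then only multiplies the entropy production of the reactions by a factor close to one. This is what keeps the rate constants out of the estimates.

ii) All remaining errors are bounded by $\sigma|\sqrt u-\sqrt U|^2$, where $\sigma$ is the entropy production density of the steady state $U$. Fast reactions create boundary layers in which $\sigma$ is very large. Nevertheless, $\sigma$ satisfies a Hardy inequality with a constant of order $\eps^2$, so diffusion absorbs the errors.

\medskip
Finally, Theorem \ref{thm:lin} shows that the branch exists and is linearly stable below a threshold that depends on the network alone, uniformly also in $c$ and $d$. We do not claim global attraction with this additional uniformity. Throughout, all species are prescribed on the same set $\Gamma_D$.

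Section \ref{sec:ex} introduces the solutions and the entropy functional and states the existence theorem. Section \ref{sec:conv} contains the stability results. The approximation arguments are collected in the Appendix, Section \ref{app}.

\section{Existence of global solutions}\label{sec:ex}

For a fixed $c\in(0,\infty)^N$, we write
\[
h(u)=\sum_ih_i(u_i),\qquad h_i(s)=s\log\frac s{c_i}-s+c_i,\qquad \mu_i(u)=\log\frac{u_i}{c_i},\qquad S(u)=\sum_iu_i.
\]
In this section, $R:[0,\infty)^N\to\R^N$ is any locally Lipschitz function such that
\begin{equation}\label{E}
p(u):=-R(u)\cdot\mu(u)\ge0\qquad\text{for all }u\in(0,\infty)^N.
\end{equation}
On the boundary of the orthant, we define $p(u)\in[0,\infty]$ as the lower limit from the interior. Letting $u_i\to0$ in \eqref{E} shows that $R_i(u)\ge0$ whenever $u_i=0$.

Let $H^1_D$ be the space of $H^1(\Omega)$ functions with zero trace on $\Gamma_D$; we use the same symbol for vector valued functions. We write $\partial_i=\partial/\partial u_i$, reserve $\nabla$ for the spatial gradient, and set
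\[
\nabla u_i:=2\sqrt{u_i}\,\nabla\sqrt{u_i},\qquad I:=4\sum_id_i|\nabla\sqrt{u_i}|^2.
\]
The following definition adapts that of \cite{Fi15} to Dirichlet data.

\begin{definition}\label{def}
A \emph{renormalisation} is a finite sum $\Xi(x,u)=\sum_k\varphi_k(x)\xi_k(u)$, where $\varphi_k\in H^1\cap L^\infty(\Omega)$, each $\xi_k\in C^2([0,\infty)^N)$ is constant outside a bounded set, and $\partial_i\Xi(\cdot,g)\in H^1_D$ for all $i$.

A non-negative $u\in L^\infty_{\rm loc}([0,\infty);L^1(\Omega))$ is a \emph{renormalised solution} of \eqref{sys} if $\sqrt u-\sqrt g\in L^2_{\rm loc}([0,\infty);H^1_D)$ and, for every renormalisation $\Xi$ and almost every $t>0$,
\begin{equation}\label{ren}
\iO\Xi(x,u(t))+\int_0^t\!\!\iO\sum_i\Big(d_i\nabla u_i\cdot\nabla[\partial_i\Xi(x,u)]-R_i(u)\,\partial_i\Xi(x,u)\Big)=\iO\Xi(x,u_0).
\end{equation}
\end{definition}

\begin{remark}
All terms in \eqref{ren} are integrable, whatever the growth of $R$. The condition on $\Xi$ says that the test function $\partial_i\Xi(x,u)$ vanishes on $\Gamma_D$. By the chain rule, weak solutions that are bounded above and away from zero on bounded time intervals are renormalised solutions.
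\end{remark}

We now construct the entropy functional. Fix a smooth non-increasing function $\rho$ with $\rho=1$ on $(-\infty,1]$ and $\rho=0$ on $[2,\infty)$. For $K\ge e$, the function $\chi_K(s)=\rho(\log s/\log K)$ equals $1$ on $[0,K]$, vanishes on $[K^2,\infty)$ and satisfies
\begin{equation}\label{chi}
s|\chi_K'(s)|+s^2|\chi_K''(s)|\le\frac C{\log K}.
\end{equation}
Let $U\in g+H^1_D$ be a positive profile such that $\ell:=\mu(U)$ satisfies $|\ell|_\infty:=\max_i|\ell_i|\le L$ in $\Omega$. The relative entropy density is
\[
h(u|U)=\sum_i\Big(u_i\log\frac{u_i}{U_i}-u_i+U_i\Big)=h(u)-\ell\cdot u+\sum_i(U_i-c_i).
\]
We abbreviate $\chi=\chi_K(h(u))$, and similarly $\chi'$ and $\chi''$, and define
\begin{equation}\label{eta}
\eta(x,u)=h(u)-\chi\,\ell\cdot u+\sum_i(U_i-c_i).
\end{equation}
Then
\[
\partial_i\eta=\theta\mu_i-\chi\ell_i,\qquad\text{where}\quad\theta:=1-\chi'\,\ell\cdot u.
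\]
The entropy and its dissipation are
\begin{equation}\label{ED}
E(u)=\iO\eta(x,u),\qquad D(u)=\iO\big(\mathcal G+\theta\,p(u)+\chi\,R(u)\cdot\ell\big).
\end{equation}
Here $\mathcal G$ stands for $\sum_id_i\nabla u_i\cdot\nabla[\partial_i\eta(x,u)]$, that is,
\begin{equation}\label{G}
\mathcal G=\theta I-\chi\sum_id_i\nabla u_i\cdot\nabla\ell_i+\sum_id_i\nabla u_i\cdot\big(\mu_i\nabla\theta-\chi'\ell_i\nabla h(u)\big),
\end{equation}
with the convention that $\mu_i\nabla u_i=0$ where $u_i=0$.

\begin{lemma}\label{lem:eta}
There are $K$ and $C$, depending only on $N$, $c$, $d$ and $L$, such that $h(u)<K$ whenever $|\mu(u)|_\infty\le L+1$, and such that for $\sqrt u\in H^1(\Omega)$
\begin{equation}\label{etab}
\tfrac12h(u|U)\le\eta\le\tfrac32h(u|U),\qquad\tfrac12\le\theta\le\tfrac32,\qquad|\mathcal G-I|\le\tfrac12I+C|\nabla\ell|^2.
\end{equation}
\end{lemma}

\begin{proof}
Until the last line, constants do not depend on $K$. On $\{h(u)\le K\}$ we have $\eta=h(u|U)$ and $\theta=1$, and the last sum in \eqref{G} vanishes. If $h(u)\ge K$ and $K$ is large, then $S$ is large and
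\begin{equation}\label{large}
C^{-1}S\log S\le h(u)\le CS\log S,\qquad\sum_i|\nabla u_i|\le C\sqrt{SI},\qquad\sum_i|\mu_i\nabla u_i|\le C\sqrt{SI}\,\log S.
\end{equation}
In this region, $|\eta-h(u|U)|\le LS\le\frac12h(u|U)$ for large $K$, and $|\theta-1|\le C/\log K$ by \eqref{chi}. Moreover,
\[
|\nabla\theta|=\Big|\chi''(\ell\cdot u)\nabla h(u)+\chi'\sum_j(\ell_j\nabla u_j+u_j\nabla\ell_j)\Big|\le\frac C{\log K}\,\frac{\sqrt{SI}+S|\nabla\ell|}{S\log S}.
\]
Since $\mathcal G=I$ for $h(u)\ge K^2$, we obtain everywhere
\[
|\mathcal G-I|\le\frac C{\log K}\,I+C\sqrt{SI}\,|\nabla\ell|\,\mathbf 1_{\{h(u)\le K^2\}}.
\]
It remains to fix $K$ large and to apply Young's inequality. \qed
\end{proof}

From now on, $K$ is fixed in this way. In particular, $D(u)$ is well defined in $(-\infty,\infty]$. The next lemma is proved in Section \ref{app:ent}.

\begin{lemma}[Entropy Inequality]\label{lem:ent}
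Let $u$ be a renormalised solution with $h(u_0)\in L^1(\Omega)$. There is a set $\mathcal T\subset[0,\infty)$ of full measure, containing $0$, such that
\[
E(u(t))+\int_s^tD(u)\le E(u(s))<\infty\qquad\text{for all }s<t\text{ in }\mathcal T.
\]
\end{lemma}

The boundary condition allows us to bound $E$ by a gradient. Let $F(s)=s/\log(e+s)$, which is increasing on $[0,\infty)$.

\begin{lemma}\label{lem:ls}
There is a constant $C=C(N,c,L,\Omega,\Gamma_D)$ such that $F(E(u))\le C\iO|\nabla z|^2$ whenever $z=\sqrt u-\sqrt U\in H^1_D$.
\end{lemma}

\begin{proof}
The quotient $(s\log s-s+1)/(\sqrt s-1)^2$ lies between $1$ and $C\log(e+s)$, cf.\ \cite{DF}. Hence
\begin{equation}\label{hz}
|z|^2\le h(u|U)\le C|z|^2\log(e+|z|^2).
\end{equation}
We may assume that $X:=\iO|\nabla z|^2>0$. Then
\[
\log(e+|z|^2)\le\log(e+X)+\log(1+|z|^2/X)\le\log(e+X)+n(|z|^2/X)^{1/n}.
\]
The Sobolev and Poincar\'e inequalities give $\|z\|_{L^{2+2/n}}^2\le CX$, so that $E(u)\le CX\log(e+X)$. This proves the claim if $X\le E(u)$. Otherwise, $F(E(u))\le E(u)\le X$. \qed
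\end{proof}

We shall also use a comparison argument. Write $E(t)=E(u(t))$ and suppose that $D(u)\ge\lambda F(E(u))-b$ along a solution, with constants $\lambda>0$ and $b\ge0$. Then
\begin{equation}\label{comp}
E(t)\le Y(t)\quad\text{for }t\in\mathcal T,\qquad\text{where }Y'=b-\lambda F(Y),\quad Y(0)=E(0).
\end{equation}
Indeed, let $s_0$ be the supremum of $\{s\in\mathcal T\cap[0,t]:E(s)\le Y(s)\}$, and let $s_k\to s_0$ within this set. By Lemma \ref{lem:ent},
\[
E(t)-Y(t)\le\lambda\int_{s_k}^t\big(F(Y)-F(E)\big)\le\lambda\int_{s_k}^{s_0}F(Y)\to0.
\]

\begin{theorem}[Global Existence]\label{thm:ex}
Let $R$ be locally Lipschitz and satisfy \eqref{E}. For every $u_0\ge0$ with $h(u_0)\in L^1(\Omega)$, system \eqref{sys} has a global renormalised solution. Moreover, there is a constant $C$, independent of $u_0$, such that every renormalised solution with such initial data satisfies
\[
\operatorname*{ess\,lim\,sup}_{t\to\infty}\iO h(u(t))\le C.
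\]
\end{theorem}

\begin{proof}
Take $U=g$. The term $\chi R(u)\cdot\ell$ is bounded, so \eqref{etab} yields
\begin{equation}\label{apriori}
D(u)\ge\frac12\iO I-C,
\end{equation}
where $C$ depends on $R$ only through $\sup_{\{h\le K^2\}}|R|$. We also have $\iO|\nabla z|^2\le C\iO I+C$. By Lemma \ref{lem:ls}, it follows that $D\ge\lambda F(E)-b$ for some $\lambda,b>0$. The function $Y$ in \eqref{comp} tends to $F^{-1}(b/\lambda)$, and $h(u)\le2h(u|g)+C$. This proves the bound. A solution is constructed from \eqref{apriori} in Section \ref{app:ex}. \qed
\end{proof}

\section{Convergence to the steady state}\label{sec:conv}

In this section, $R$ is given by \eqref{ma} and satisfies \eqref{cb}. We use the following notation.

\begin{description}
\item[Cycles] By \eqref{cb}, the numbers $k_{y\to y'}c^y$ form a circulation on the network. They are therefore a non-negative combination of its finitely many simple directed cycles. For a cycle $\gamma:y_1\to\dots\to y_m\to y_{m+1}=y_1$, put $r_j=y_{j+1}-y_j$. Then $\sum_jr_j=0$ and
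\[
R=\sum_\gamma\kappa_\gamma R_\gamma,\qquad\kappa_\gamma\ge0,\qquad R_\gamma(u)=\sum_ja_jr_j,\qquad a_j=(u/c)^{y_j}.
\]
The rate constants enter only through the weights $\kappa_\gamma$.

\item[Entropy production] We have $p=\sum_\gamma\kappa_\gamma p_\gamma$ on $(0,\infty)^N$, where
\begin{equation}\label{pg}
p_\gamma(u)=\sum_j\Big(a_j\log\frac{a_j}{a_{j+1}}-a_j+a_{j+1}\Big)\ge\sum_j\big(\sqrt{a_j}-\sqrt{a_{j+1}}\big)^2.
\end{equation}
In particular, \eqref{E} holds. We also set $Q_\gamma(w)=\sum_j|r_j\cdot w|^2$ and $Q=\sum_\gamma\kappa_\gamma Q_\gamma$.

\item[Constants] Unless stated otherwise, constants depend only on the network, $c$ and $d$. They never depend on the $\kappa_\gamma$.

\item[Steady states] A steady state is a bounded non-negative $U\in g+H^1_D$ with
\begin{equation}\label{steady}
\iO d_i\nabla U_i\cdot\nabla\varphi=\iO R_i(U)\varphi\qquad\text{for all }\varphi\in H^1_D\text{ and all }i.
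\end{equation}
\end{description}

Steady states obey a maximum principle, which is proved in Section \ref{app:st}.

\begin{lemma}\label{lem:st}
A steady state exists for every $g$. There are constants $\eps_1,C>0$ such that, if $\eps\le\eps_1$, every steady state is positive and satisfies $|\mu(U)|_\infty\le C\eps\le1$ in $\Omega$.
\end{lemma}

We now state the main result and deduce it from the functional inequality of Theorem \ref{thm:eed}.

\begin{theorem}[Global Stability of the Thermodynamic Branch]\label{thm:main}
There is an $\eps_0>0$, depending only on the network and on the ratios $c_i/c_j$ and $d_i/d_j$, with the following property. Let $n$, $\Omega$, $\Gamma_D$ and the rate constants satisfying \eqref{cb} be arbitrary, and let $\eps\le\eps_0$. Then \eqref{sys} has exactly one steady state $U$. Every renormalised solution with $H_0:=\iO h(u_0|U)<\infty$ satisfies
\begin{equation}\label{decay}
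\iO h(u(t)|U)\le C(H_0)\,H_0\,e^{-\lambda t}\qquad\text{for almost all }t>0.
\end{equation}
Here $\lambda>0$ depends only on the network, $c$, $d$, $\Omega$ and $\Gamma_D$, and
\[
C(H_0)=3\exp\int_0^{3H_0/2}\frac{\log(1+s/e)}s\,ds.
\]
In particular, $u(t)\to U$ exponentially in $L^1(\Omega)$.
\end{theorem}

\begin{proof}
Let $U$ be a steady state from Lemma \ref{lem:st}, and define $E$ and $D$ with this profile and $L=1$. By Theorem \ref{thm:eed}, the estimate \eqref{comp} holds with $b=0$. If $Y(0)=0$, then $Y\equiv0$. Otherwise,
\[
\frac d{dt}\Big(\log Y+\int_0^Y\frac{\log(1+s/e)}s\,ds\Big)=\frac{Y'}{F(Y)}=-\lambda,
\]
and \eqref{decay} follows from \eqref{etab}. Convergence in $L^1$ follows from \eqref{hz} and $|u_i-U_i|\le z_i^2+2\sqrt{U_i}\,|z_i|$.

Any other steady state is bounded away from zero by Lemma \ref{lem:st}. It is thus a renormalised solution, and it equals $U$ by \eqref{decay}.

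Finally, multiplying $u$ or $t$ by a constant multiplies $c$ or $d$ by a constant. This changes the rate constants but preserves \eqref{cb} and \eqref{drive}. Hence $\eps_0$ can be chosen to depend only on the ratios. \qed
\end{proof}

\begin{remark}
Some threshold is necessary, even for one reaction and equal diffusion coefficients. Consider $\mathcal A+2\mathcal X\rightleftharpoons3\mathcal X$ with both rate constants equal to $k$. Let $d_1=d_2=1$, $\Omega=(-1,1)$, $\Gamma_D=\partial\Omega$ and $g=(1-\beta,\beta)$. Then $(1-w,w)$ is a steady state whenever
\[
-w''=kf(w),\qquad w(\pm1)=\beta,\qquad0\le w\le\tfrac12,
\]
where $f(w)=w^2(1-2w)$ on $[0,\frac12]$ and $f=0$ elsewhere. Fix $k$ so large that the functional $\int(\frac12|w'|^2-k\int_0^wf)$ has a non-zero minimiser $\underline w$ on $H^1_0$. For small $\beta>0$, both $(\underline w,\frac12)$ and $(\beta,\beta+2k\beta^2(1-x^2))$ are ordered pairs of sub- and supersolutions. They enclose different steady states once $2k\beta\le1$ and $2\beta<\max\underline w$.
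\end{remark}

\begin{theorem}[Entropy Entropy-Dissipation Estimate]\label{thm:eed}
There are constants $\eps_0\in(0,\eps_1]$ and $C_0>0$ such that the following holds. Let $\eps\le\eps_0$, and define $E$ and $D$ by \eqref{ED} with a steady state $U$ and $L=1$. Then every $u\ge0$ with $z=\sqrt u-\sqrt U\in H^1_D$ satisfies
\begin{equation}\label{eed}
D(u)\ge C_0\iO|\nabla z|^2\ge\lambda F(E(u)),
\end{equation}
where $\lambda>0$ depends in addition on $\Omega$ and $\Gamma_D$.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Estimates that are uniform in the rate constants}

\begin{lemma}\label{lem:R}
For every $M\ge1$ there is a constant $C$, depending only on $M$ and the network, such that:
\begin{itemize}
\item[(i)] $|R(u)\cdot w|\le\delta\,p(u)+C\delta^{-1}Q(w)$ for $0\le u\le Mc$, $w\in\R^N$ and all $\delta>0$;
\item[(ii)] $Q(\mu(u))\le Cp(u)$ for $|\mu(u)|_\infty\le M$;
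\item[(iii)] $(R(u)-R(U))\cdot w\le Cp(U)|w|^2$ for $|\mu(u)|_\infty,|\mu(U)|_\infty\le M$ and $w=\mu(u)-\mu(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the definition of $p$ on the boundary of the orthant, we may assume that $u$ is positive. Each inequality is then linear in the $\kappa_\gamma$, so it suffices to treat one cycle.

Since $\sum_jr_j=0$, we have $R_\gamma(u)\cdot w=\sum_j(a_j-a_1)\,r_j\cdot w$. By \eqref{pg}, $|a_j-a_1|\le C\sqrt{p_\gamma(u)}$. This gives (i). Part (ii) follows from \eqref{pg}, because $r_j\cdot\mu(u)=\log a_{j+1}-\log a_j$.

For (iii), let $\ell=\mu(U)$. Using $\sum_jr_j=0$ again, we find
\begin{align*}
(R_\gamma(u)-R_\gamma(U))\cdot w&=\sum_je^{y_j\cdot\ell}(e^{y_j\cdot w}-1)\,r_j\cdot w\\
&=-e^{y_1\cdot\ell}p_\gamma(ce^w)+\sum_j(e^{y_j\cdot\ell}-e^{y_1\cdot\ell})(e^{y_j\cdot w}-1)\,r_j\cdot w\\
&\le-C^{-1}Q_\gamma(w)+C\sqrt{p_\gamma(U)}\,|w|\sqrt{Q_\gamma(w)}.
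\end{align*}
In the last step we applied (ii) to $ce^w=(c_ie^{w_i})_i$, with $2M$ in place of $M$. Young's inequality concludes the proof. \qed
\end{proof}

The entropy production density of the steady state $U$ is
\[
\sigma=\sum_id_iU_i|\nabla\ell_i|^2+p(U),\qquad\ell=\mu(U).
\]

\begin{lemma}[Hardy Inequality]\label{lem:hardy}
Let $U$ be a steady state with a positive lower bound. Then, for all scalar $\varphi\in H^1_D$,
\[
\iO\sigma\varphi^2\le4\,\Big\|\sum_id_iU_i\ell_i^2\Big\|_{L^\infty(\Omega)}\iO|\nabla\varphi|^2.
\]
\end{lemma}

\begin{proof}
By truncation and monotone convergence, we may assume that $\varphi$ is bounded. Test \eqref{steady} with $\ell_i\varphi^2$ and sum over $i$. Since $\nabla U_i=U_i\nabla\ell_i$ and $R(U)\cdot\ell=-p(U)$, we obtain
\[
\iO\sigma\varphi^2=-2\iO\sum_id_iU_i\ell_i\,\varphi\,\nabla\ell_i\cdot\nabla\varphi\le2\Big(\iO\sigma\varphi^2\Big)^{1/2}\Big(\iO\sum_id_iU_i\ell_i^2\,|\nabla\varphi|^2\Big)^{1/2}.
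\]
The left hand side is finite, and the claim follows. \qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:eed}}

\noindent\underline{\it Step 1: Inserting the stationary equation.}
Fix a smooth function $\zeta:[0,\infty)^N\to[0,1]$ that equals $1$ on $\{|\mu|_\infty\le2\}$ and is supported in $\{|\mu|_\infty\le3\}$. Put
\[
w=\mu(u)-\ell,\qquad\phi=\zeta(u)\,w.
\]
Both $\zeta(u)$ and $\zeta(u)\mu(u)$ are smooth compactly supported functions of $\sqrt u$, and $u=U$ on $\Gamma_D$. Hence $\phi\in H^1_D$, and $|\nabla\phi|\le C(\sqrt I+|\nabla\ell|)$. Testing \eqref{steady} with $\phi_i$ gives $D(u)=\iO(J_1+J_2)$, where
\[
J_1=\mathcal G-\sum_id_i\nabla U_i\cdot\nabla\phi_i,\qquad J_2=\theta\,p(u)+\chi\,R(u)\cdot\ell+R(U)\cdot\phi.
\]

\medskip
\noindent\underline{\it Step 2: A pointwise estimate.}
We claim that there are constants $K_1,K_2>0$ such that
\begin{equation}\label{point}
J_1+J_2\ge K_1|\nabla z|^2-K_2\,\sigma|z|^2\qquad\text{a.e. in }\Omega.
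\end{equation}
As in \cite{FLT}, we distinguish a set of bounded deviations, where the reaction terms can be expanded, from its complement, where $|z|^2$ dominates constants. Note that $|\nabla\ell|^2+p(U)\le C\sigma$.

\smallskip
\noindent\underline{Case 1: $|\mu(u)|_\infty\le2$.}
Here $\chi=\theta=\zeta=1$, and the derivatives of these factors vanish. Moreover, $|w|+|u-U|\le C|z|$. Since $\nabla(u_i-U_i)=u_i\nabla w_i+(u_i-U_i)\nabla\ell_i$, we have
\[
J_1=\sum_id_i\nabla(u_i-U_i)\cdot\nabla w_i\ge\frac12\sum_id_iu_i|\nabla w_i|^2-C|\nabla\ell|^2|z|^2.
\]
The identity $2\nabla z_i=\sqrt{u_i}\,\nabla w_i+z_i\nabla\ell_i$ then yields $J_1\ge C^{-1}|\nabla z|^2-C\sigma|z|^2$. By Lemma \ref{lem:R}(iii),
\[
J_2=-(R(u)-R(U))\cdot w\ge-Cp(U)|z|^2.
\]
This proves \eqref{point} in Case 1.

\smallskip
\noindent\underline{Case 2: $|\mu_i(u)|>2$ or $u_i=0$ for some $i$.}
Since $|\ell_i|\le1$, we now have $|z|\ge C^{-1}$. By \eqref{etab} and the bound on $\nabla\phi$,
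\[
J_1\ge\tfrac14I-C|\nabla\ell|^2\ge C^{-1}|\nabla z|^2-C|\nabla\ell|^2.
\]
The factor $\chi$ is supported in the bounded set $\{h\le K^2\}$. Hence Lemma \ref{lem:R}(i) and (ii) give
\[
|\chi R(u)\cdot\ell|\le\tfrac14p(u)+CQ(\ell)\le\tfrac14p(u)+Cp(U).
\]
On the support of $\zeta$, we have $Q(\mu(u))\le Cp(u)$. We apply Lemma \ref{lem:R}(i) at the point $U$ with a large $\delta$ and obtain
\[
R(U)\cdot\phi=\zeta\,R(U)\cdot\mu(u)+\zeta\,p(U)\ge-\tfrac14p(u)-Cp(U).
\]
Since $\theta\ge\frac12$, it follows that $J_2\ge-Cp(U)$; this is trivial where $p(u)=\infty$. Thus $J_1+J_2\ge C^{-1}|\nabla z|^2-C\sigma$, and \eqref{point} follows from $|z|\ge C^{-1}$.

\medskip
\noindent\underline{\it Step 3: Absorbing the error.}
By Lemmas \ref{lem:st} and \ref{lem:hardy}, $\iO\sigma|z|^2\le K_3\eps^2\iO|\nabla z|^2$. Integrating \eqref{point} therefore gives
\[
D(u)\ge(K_1-K_2K_3\eps^2)\iO|\nabla z|^2.
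\]
The constants $K_1$, $K_2$ and $K_3$ come from pointwise inequalities and do not depend on $n$, $\Omega$ or $\Gamma_D$. We choose $\eps_0=\min\{\eps_1,(K_1/(2K_2K_3))^{1/2}\}$ and $C_0=K_1/2$. The second inequality in \eqref{eed} is Lemma \ref{lem:ls}. \qed

\subsection{A purely stoichiometric threshold for linear stability}

In this subsection, \emph{constants depend only on the network}. Let $A=-\Delta$ be the self-adjoint operator on $L^2(\Omega)$ with form domain $H^1_D$, and let $0<\lambda_1\le\lambda_2\le\dots$ be its eigenvalues.

\begin{theorem}\label{thm:lin}
There are constants $\delta,\eps_*,C>0$, depending only on the network, such that the following holds for all $c$, $d$, $\Omega$, $\Gamma_D$, all rate constants satisfying \eqref{cb}, and all data with $\eps\le\eps_*$.
\begin{itemize}
\item[(i)] There is exactly one steady state with $\|U/c-1\|_{L^\infty}\le\delta$. It satisfies $\|U/c-1\|_{L^\infty}\le C\eps$.
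\item[(ii)] The spectrum of the linearised operator $-\operatorname{diag}(d)A+R'(U)$ lies in $\{\operatorname{Re}s\le-\lambda_1\min_id_i\}$.
\end{itemize}
\end{theorem}

Thus no Turing or Hopf instability occurs on this part of the branch, however disparate the diffusion coefficients, concentrations and reaction speeds may be.

In the variable $v=u/c-1$, we write
\[
R_\gamma(u)=-B_\gamma v+q_\gamma(v),\qquad B_\gamma v=-\sum_j(y_j\cdot v)\,r_j,\qquad B=\sum_\gamma\kappa_\gamma B_\gamma.
\]
The polynomial $q_\gamma$ vanishes to second order at $0$. Both $B_\gamma$ and $q_\gamma$ take values in $V_\gamma=\operatorname{span}_{\mathbb C}\{r_j\}$. For $\xi\in\mathbb C^N$ and $\alpha_j=y_j\cdot\xi$, we have $\langle B_\gamma\xi,\xi\rangle=\sum_j(\alpha_j-\alpha_1)\overline{(\alpha_j-\alpha_{j+1})}$. Hence
\begin{equation}\label{sector}
\operatorname{Re}\langle B_\gamma\xi,\xi\rangle=\tfrac12Q_\gamma(\xi),\qquad|\langle B_\gamma\xi,\xi\rangle|\le CQ_\gamma(\xi).
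\end{equation}
The next lemma is a sectorial version of Stewart's bound on scaled projections \cite{St}, and its proof adapts his argument.

\begin{lemma}\label{lem:res}
Let $\Lambda$ be a diagonal matrix whose entries have positive real parts and imaginary parts that are all $\ge0$ or all $\le0$. Then $\Lambda+B$ is invertible. If $b_\gamma\in V_\gamma$ and $(\Lambda+B)\xi=\sum_\gamma\kappa_\gamma b_\gamma$, then $|\xi|\le C\max_\gamma|b_\gamma|$, with $C$ independent of $\Lambda$ and of the $\kappa_\gamma$.
\end{lemma}

\begin{proof}
After conjugation, we may assume that the imaginary parts are non-negative. By \eqref{sector}, there is an $\omega\in[0,\pi/2)$ such that every $\Lambda_i$ and every non-zero $\langle B_\gamma\xi,\xi\rangle$ has its argument in $[-\omega,\pi/2]$. This sector, without its vertex, lies in a fixed open half-plane $\mathbb H$ with $0\in\partial\mathbb H$. Hence $\langle(\Lambda+B)\xi,\xi\rangle\ne0$ for $\xi\ne0$, which gives invertibility.

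If the bound fails, there are $\Lambda^m$, $\kappa^m_\gamma$, $b_\gamma^m\to0$ and corresponding solutions $\xi^m\to\xi$ with $|\xi|=1$. Taking the scalar product with the limit $\xi$ gives
\[
0=\sum_i\Lambda_i^m\xi_i^m\overline{\xi_i}+\sum_\gamma\kappa_\gamma^m\langle B_\gamma\xi^m-b_\gamma^m,\xi\rangle.
\]
The terms with $\xi_i=0$, $\kappa^m_\gamma=0$ or $\xi\perp V_\gamma$ vanish. In the other terms,
\[
\xi_i^m\overline{\xi_i}\to|\xi_i|^2>0,\qquad\langle B_\gamma\xi^m-b_\gamma^m,\xi\rangle\to\langle B_\gamma\xi,\xi\rangle\ne0.
\]
For large $m$, all these terms therefore lie in $\mathbb H$. There is at least one of them, so their sum cannot vanish. \qed
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:lin}.}

\noindent\underline{\it Step 1: A linear $L^\infty$ estimate.}
Let $\Lambda_0=\operatorname{diag}(c_id_i)$ and $b_\gamma\in L^\infty(\Omega;V_\gamma)$. We claim that the following equation has a unique solution, which obeys the stated bound:
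\begin{equation}\label{linf}
(\Lambda_0A+B)z=\sum_\gamma\kappa_\gamma b_\gamma,\qquad\|z\|_{L^\infty}\le C\max_\gamma\|b_\gamma\|_{L^\infty}.
\end{equation}
Let $\Pi_\gamma$ be the orthogonal projection onto $V_\gamma$, and put $\widehat G_\gamma(s)=\kappa_\gamma(s\Lambda_0+B)^{-1}\Pi_\gamma$. Expansion in eigenfunctions of $A$ shows that the unique solution is $z=\sum_\gamma\widehat G_\gamma(A)b_\gamma$.

Each entry $\widehat G$ of $\widehat G_\gamma$ is a rational function of degree at most $N$ that vanishes at infinity. By Lemma \ref{lem:res}, it is bounded by $C$ on $\{\operatorname{Re}s>0\}$. Its poles thus have negative real parts, and it is the Laplace transform of some $G\in L^1(0,\infty)$. A classical bound from systems theory, see \cite{GCP}, states that
\[
\|G\|_{L^1(0,\infty)}\le2N\sup_{\operatorname{Re}s>0}|\widehat G(s)|.
\]
We recall the reason. The Hankel operator with kernel $G(t+t')$ on $L^2(0,\infty)$ has rank at most $N$ and norm at most $\sup|\widehat G|$. Its Schmidt expansion consists of continuous functions. Evaluating it at $t=t'$ bounds $\int|G(2t)|\,dt$ by the sum of the singular values.

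Now $z=\sum_\gamma\int_0^\infty G_\gamma(t)e^{-tA}b_\gamma\,dt$, and $e^{-tA}$ is a contraction on $L^\infty(\Omega)$. This proves \eqref{linf}.

\smallskip
\noindent\underline{\it Step 2: Proof of (i).}
Let $v_0$ be the harmonic function that equals $g/c-1$ on $\Gamma_D$ and has no flux through the rest of the boundary. Then $|v_0|_\infty\le e^\eps-1$. Steady states correspond to fixed points of the map $v\mapsto v_0+z$, where $z$ solves \eqref{linf} with $b_\gamma=q_\gamma(v)-B_\gamma v_0$.

Let $\eps\le1$ and $\delta\le\frac12$. On the ball $\|v\|_{L^\infty}\le\delta$, this map has Lipschitz constant at most $C\delta$, and the image of $v$ has norm at most $C(\eps+\|v\|_{L^\infty}^2)$. We choose $C\delta\le\frac12$ and $C\eps_*\le\delta/2$. Banach's fixed point theorem then gives (i).

\smallskip
\noindent\underline{\it Step 3: Proof of (ii).}
The linearised operator has compact resolvent. Suppose that $s$ is an eigenvalue with $\operatorname{Re}s>-\lambda_1\min_id_i$, and write the eigenfunction as $(c_i\xi_i)_i$. With $v=U/c-1$, we have
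\[
\big(\operatorname{diag}(c_i(s+d_iA))+B\big)\xi=\sum_\gamma\kappa_\gamma\,q_\gamma'(v)\xi.
\]
For the $k$-th eigenfunction coefficient, Lemma \ref{lem:res} applies with $\Lambda_i=c_i(s+d_i\lambda_k)$. By Parseval's identity,
\[
\|\xi\|_{L^2}^2\le C\sum_\gamma\|q_\gamma'(v)\xi\|_{L^2}^2\le C\eps^2\|\xi\|_{L^2}^2.
\]
After decreasing $\eps_*$, this forces $\xi=0$, a contradiction. \qed

\section{Appendix}\label{app}

We use two regularisations. For small $\tau>0$, let $h_i^\tau\in C^2([0,\infty))$ equal $h_i$ on $[\tau,\infty)$ and equal the second order Taylor polynomial of $h_i$ at $\tau$ on $[0,\tau]$. Put $h^\tau=\sum_ih_i^\tau$ and $\mu_i^\tau=\partial_ih^\tau$. Then $h^\tau\ge0$, $h^\tau\to h$ uniformly, and
\begin{equation}\label{tau1}
|\mu_i^\tau|\le|\mu_i|,\qquad0\le u_i\,\partial_i\mu_i^\tau\le1.
\end{equation}
Moreover, $\mu^\tau(u)=\mu(\tilde u)$, where $\tilde u_i=u_i$ for $u_i\ge\tau$ and $\tilde u_i=\tau e^{u_i/\tau-1}$ otherwise. Since $R$ is locally Lipschitz, we have uniformly on bounded sets
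\begin{equation}\label{tau2}
-R(u)\cdot\mu^\tau(u)=p(\tilde u)+O(\tau|\log\tau|).
\end{equation}

For integers $m\ge3$, let $R^m(u)=\chi_m(S(u^+))R(u^+)$, where $u^+$ is the componentwise positive part. This function is bounded and globally Lipschitz on $\R^N$. On the orthant it satisfies \eqref{E} and $|R^m|\le|R|$. Furthermore, $R_i^m(u)\ge-C_mu_i^+$.

\subsection{Proof of Lemma \ref{lem:ent}}\label{app:ent}

For $M\ge K^2$, let $T_M(s)=\int_0^s\chi_M$, and set
\[
\Xi(x,u)=T_M(h^\tau(u))-\chi_K(h^\tau(u))\,\ell\cdot u+\sum_i(U_i-c_i).
\]
Then
\[
\partial_i\Xi=\theta^{M,\tau}\mu_i^\tau-\chi_K(h^\tau)\ell_i,\qquad\theta^{M,\tau}=\chi_M(h^\tau)-\chi_K'(h^\tau)\,\ell\cdot u.
\]
For small $\tau$, we have $\partial_i\Xi(\cdot,U)=0$, because $h(U)<K$. Hence $\Xi$ is a renormalisation. Also $\theta^{M,\tau}\ge0$ for small $\tau$, since $\theta\ge\frac12$ and $\chi_M=1$ on the support of $\chi_K'$.

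We let $M$ and $1/\tau$ run through the integers. Then \eqref{ren} holds for all these $\Xi$ on a common set $\mathcal T\ni0$ of full measure. We subtract the identities at two times $s<t$ in $\mathcal T$.

First let $\tau\to0$. By \eqref{tau1}, the gradient term is dominated by $C_M(I+|\nabla\ell|^2)$. It converges almost everywhere, because $\nabla\sqrt{u_i}=0$ a.e.\ on $\{u_i=0\}$. By \eqref{tau2}, Fatou's lemma applies to $-\theta^{M,\tau}R\cdot\mu^\tau$. The remaining terms converge boundedly. We obtain the asserted inequality with two modifications:
\begin{itemize}
\item the first summand $h$ in \eqref{eta} is replaced by $T_M(h)$;
\item on $\{h(u)>M\}$, the integrand of $D$ is replaced by
\[
\chi_M(h)\,I+\chi_M'(h)\,\nabla h(u)\cdot\sum_id_i\mu_i\nabla u_i+\chi_M(h)\,p(u),
\]
with the convention $0\cdot\infty=0$.
\end{itemize}
By \eqref{chi} and \eqref{large}, the middle term is bounded by $CI\log S/\log M$. It vanishes for $h>M^2$, so it is bounded by $CI$.

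Now let $M\to\infty$. We use dominated convergence for the gradient terms, and monotone convergence for $T_M(h)$ and $\chi_M(h)p$. The case $s=0$ shows that $E(u(t))$ is finite, and the lemma follows. \qed

\subsection{Construction of a solution in Theorem \ref{thm:ex}}\label{app:ex}

Given \eqref{apriori}, we follow the truncation strategy of \cite{Fi15}.

\smallskip
\noindent\underline{\it Step 1: Approximation.}
Let $u^m$ be the global weak solution of \eqref{sys} with reaction term $R^m$ and initial data $u_{0,i}^m=\max\{1/m,\min\{u_{0,i},m\}\}$. By scalar comparison, $u^m$ is bounded above and away from zero on bounded time intervals. It is thus a renormalised solution for $R^m$. The constant in \eqref{apriori} is independent of $m$. Hence Lemma \ref{lem:ent} gives, for every $T>0$,
\begin{equation}\label{unif}
\operatorname*{ess\,sup}_{t\le T}\iO h(u^m(t))+\int_0^T\!\!\iO|\nabla\sqrt{u^m}|^2\le C_T.
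\end{equation}

\smallskip
\noindent\underline{\it Step 2: Compactness.}
For $M>\max\{e,\|S(g)\|_{L^\infty}\}$, define
\[
P(u)=\chi_M(S)\,u+(1-\chi_M(S))\,(M,\dots,M).
\]
Then $P(u)=u$ if $S(u)\le M$, and $S(P(u))\ge M$ otherwise. The map $P$ is constant for $S\ge M^2$, and $|\partial_j\partial_kP|\le C/(S\log M)$. Put
\[
w^m=P(u^m),\qquad Z_i^m=\sum_jd_j\,\partial_jP_i(u^m)\nabla u_j^m,\qquad f_i^m=\sum_j\partial_jP_i(u^m)R_j^m(u^m).
\]
Let $\phi\in C^1_c((-1,T);H^1_D)$ be scalar and bounded. We test the $j$-th equation with $\partial_jP_i(u^m)\phi$ and sum over $j$. By \eqref{unif}, the term containing second derivatives of $P$ is $\phi$ times a function of $L^1$ norm at most $C_T/\log M$. Thus
\begin{equation}\label{defect}
\Big|\int_0^T\!\!\iO\big(-w_i^m\partial_t\phi+Z_i^m\cdot\nabla\phi-f_i^m\phi\big)-\iO P_i(u_0^m)\phi(0)\Big|\le\frac{C_T}{\log M}\|\phi\|_{L^\infty}.
\end{equation}

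For fixed $M$, the sequence $w^m$ is bounded in $L^2(0,T;H^1)$, and $\partial_tw^m$ is bounded in $L^1(0,T;H^{-k})$ for large $k$. By the Aubin--Lions--Simon lemma \cite{Si}, $w^m$ is precompact in $L^2((0,T)\times\Omega)$. In addition, $|u-P(u)|\le C(1+h(u))/\log M$. Since $M$ is arbitrary, $u^m$ is precompact in $L^1((0,T)\times\Omega)$.

Along a subsequence and for every $T$, we therefore have $u^m\to u$ in $L^1$ and almost everywhere, and $\sqrt{u^m}-\sqrt g\rightharpoonup\sqrt u-\sqrt g$ in $L^2(0,T;H^1_D)$. The limit satisfies \eqref{unif}. The functions $\sqrt{u_j}\,\partial_jP_i(u)$ are bounded and continuous, so $Z^m$ converges weakly in $L^2$. Hence \eqref{defect} holds for the quantities $w$, $Z$ and $f$ formed with $u$ and $R$, and with initial datum $u_0$.

\smallskip
\noindent\underline{\it Step 3: The chain rule.}
Choose a bounded non-negative $\overline w\in g+H^1_D$ with $\|\overline w-P(u_0)\|_{L^1}\le1/\log M$. For $t<0$, set $w=\overline w$, $Z=0$ and $f=0$. Then
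\[
\Big|\int_{-1}^T\!\iO\big(-w_i\partial_t\phi+Z_i\cdot\nabla\phi-f_i\phi\big)\Big|\le\frac{C_T}{\log M}\|\phi\|_{L^\infty}.
\]
Let $\Xi$ be a renormalisation, $\beta\in C_c^\infty(-1,T)$, and $j_\delta$ an even non-negative mollifier in time. Since $g$ does not depend on time, $w_\delta=j_\delta*w$ equals $g$ on $\Gamma_D$. We may thus take $\phi=j_\delta*(\beta\,\partial_i\Xi(x,w_\delta))$, which is bounded independently of $\delta$ and $M$. After summation over $i$, the first term becomes $-\iint\beta'\,\Xi(x,w_\delta)$.

As $\delta\to0$, we have $\partial_i\Xi(x,w_\delta)\to\partial_i\Xi(x,w)$ in $L^2_{\rm loc}(-1,T;H^1)$. Hence
\[
\Big|-\beta(0)\iO\Xi(x,\overline w)+\int_0^T\!\!\iO\Big(-\beta'\,\Xi(x,w)+\beta\sum_i\big(Z_i\cdot\nabla[\partial_i\Xi(x,w)]-f_i\,\partial_i\Xi(x,w)\big)\Big)\Big|\le\frac C{\log M},
\]
with $C$ independent of $M$.

Take $M$ so large that all $\xi_k$ are constant on $\{S\ge M\}$. Then the space-time integral does not change if $w$, $Z_i$ and $f_i$ are replaced by $u$, $d_i\nabla u_i$ and $R_i(u)$. Moreover, $\iO\Xi(x,\overline w)$ differs from $\iO\Xi(x,u_0)$ by at most $C/\log M$. Letting $M\to\infty$ gives \eqref{ren} for almost every $t$, because $\beta$ and $T$ are arbitrary. \qed

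\subsection{Proof of Lemma \ref{lem:st}}\label{app:st}

Let $\psi(u)=\sum_id_ih_i(u_i)$, define $\psi^\tau$ accordingly, and put $\Psi=\|\psi(g)\|_{L^\infty(\Gamma_D)}$. Let $U$ be a steady state for $R$ or for one of the $R^m$. For small $\tau$, the function $\varphi=(\psi^\tau(U)-\Psi)^+$ belongs to $H^1_D\cap L^\infty$. We test the $i$-th equation with $\mu_i^\tau(U)\varphi$ and sum over $i$. By the convexity of $h_i^\tau$ and by \eqref{tau2},
\[
\iO|\nabla\varphi|^2=\iO\nabla\psi^\tau(U)\cdot\nabla\varphi\le O(\tau|\log\tau|).
\]
Letting $\tau\to0$ and using Poincar\'e's inequality, we obtain
\begin{equation}\label{mp}
\psi(U)\le\Psi\qquad\text{in }\Omega.
\end{equation}

Since $R^m$ is bounded and continuous, Schauder's theorem gives a weak solution $U\in g+H^1_D$ of the stationary problem for $R^m$. It is bounded by Stampacchia's estimate. Testing with the negative parts of the $U_i$ shows that it is non-negative. By \eqref{mp}, its bound does not depend on $m$, so it is a steady state for $R$ when $m$ is large.

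Finally, $\Psi\le C\eps^2$ for $\eps\le1$, and $h_i(s)\ge(\sqrt s-\sqrt{c_i})^2$. Thus \eqref{mp} gives $|\sqrt{U_i}-\sqrt{c_i}|\le C\eps$, with $C$ depending only on $N$, $c$ and $d$. For small $\eps$, this is the asserted bound on $\mu(U)$. \qed

\end{document}
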